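# The exact minimax risk for estimating a cell division rate from an arbitrary genealogical tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the division rate $B$ in the growth-fragmentation model of Doumic, Hoffmann, Krell and Robert from $n$ observed cells. One data-driven estimator attains the squared $L^2$ rate $n^{-2s/(2s+1)}$, with no logarithmic loss, for every Hölder smoothness $s>0$. On Sobolev balls it attains the exact asymptotic minimax constant, which we determine. The results hold for observed trees of any shape and need no condition on the size of a spectral gap. We also identify a sharp threshold on $B$ at infinity: above it the optimal rate holds in probability, and below it consistent estimation can be impossible.

## 1. Previous results and what is new

In this model each cell grows exponentially at its own rate, and divides into two equal daughters at a rate $B(x)$ that depends on its size $x$. The best results I know for the squared $L^2$ risk on a compact interval are the following.

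- **Doumic, Hoffmann, Krell and Robert [DHKR, Theorem 2]** obtain $\varpi_n^{-2}(\log n)\,n^{-2s/(2s+1)}$, where $\varpi_n\to0$. The smoothness $s$ must be known, and the observed tree is a single lineage or a full binary tree. Their drift constant must be below $1$ for a lineage and below $1/2$ for the full tree. For the full tree, the centred transition operator must also have spectral radius below $1/2$.
- **Bitseki Penda, Hoffmann and Olivier [BHO]** obtain $(\log n/n)^{2s/(2s+1)}$ adaptively, and a lower bound that matches up to the logarithm. They also treat Besov classes and $L^p$ losses. They assume a full tree, a common growth rate, bounded sizes, and uniform ergodicity with rate below $1/2$. The pointwise results of [BR] use the same ergodicity condition.
- **Krell and Schmisser [KS]** treat one trajectory of a more general process, which here means one lineage. Their adaptive estimator is minimax up to a factor $\log^2n$. Azaïs and Denis [AD] prove pointwise central limit theorems in that setting.

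The condition "rate below $1/2$" is restrictive. Suppose a daughter keeps her mother's growth rate with probability $p$, and otherwise draws a new one from a fixed nondegenerate law. Then $p$ is an eigenvalue of the transition operator, so $p\ge1/2$ is excluded whatever $B$ is.

This paper makes four advances.

1. It removes all logarithmic factors, adaptively.
2. It removes the numerical conditions on the drift and the spectral radius, and the restriction on the shape of the tree.
3. It determines the exact minimax constant and attains it adaptively. To my knowledge this is new even for one lineage with a constant growth rate.
4. It replaces polynomial growth of $B$ by arbitrarily slow growth. For bounds in probability, it replaces it by a sharp finite threshold.

We consider only $L^2$ loss, and the exact constant is proved for integer smoothness.

Several ingredients are classical. We use counting-process martingales [A], Pinsker's filter [P], Mallows' criterion [M] and polynomial boundary correction [ES]. The lower bound uses a localised prior in the style of [GN]. Sharp adaptation goes back to [EP], and is known for hazard rates of independent data [E].

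The difficulty specific to this model is that the time spent by cells at a given size depends on divisions at larger sizes. Occurrence/exposure ratios therefore do not have martingale errors. Moreover, on a slowly mixing tree the exposure may converge more slowly than the target rate. Lemma 4 shows that any polynomial speed of convergence suffices, because the exposure has bounded variation.

## 2. Setting and results

Fix $D=[a,b]\subset(0,\infty)$ and $0<\tau_-\le\tau_+$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(D)$. We identify $D$ with $[a,b)$ when convenient.

### 2.1 The model

Cells are labelled by $u\in\bigcup_{k\ge0}\{0,1\}^k$. The cell $u$ has generation $|u|$, mother $u^-$, birth size $\xi_u$, growth rate $\tau_u\in[\tau_-,\tau_+]$ and division size $d_u$.

The root state $(\xi_\emptyset,\tau_\emptyset)$ has law $\mu$. Each other growth rate is drawn, with fresh randomness, from a kernel $\rho_u(\tau_{u^-},\cdot)$. Let $(E_u)$ be independent standard exponential variables, independent of the root state and the growth rates. We call them clocks, and set
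$$
d_u=\inf\Big\{x>\xi_u:\int_{\xi_u}^x\frac{B(t)}{\tau_ut}\,dt>E_u\Big\},\qquad \xi_{u0}=\xi_{u1}=d_u/2 .
$$
When $\rho_u\equiv\rho$, this is the model of [DHKR].

We observe $O_u=(\xi_u,\tau_u,d_u)$ for $u\in U$. Here $U$ is any set of $n$ cells that contains all ancestors of its elements. In the schemes of [DHKR], one takes the cells with an observed daughter, which make up at least about half of the sample.

A **design** is a triple $(U,\mu,(\rho_u))$ satisfying, for fixed constants $\varepsilon_0>0$ and $(m_p)$:

**(D)** $\mathbb E\,\xi_\emptyset^p\le m_p$ for all $p\in\mathbb N$. For each $u$ there is a probability measure $\bar\rho_u$ with $\rho_u(v,\cdot)\ge\varepsilon_0\bar\rho_u$ for all $v$.

This covers the kernels and initial laws of [DHKR]. It also covers every deterministic array of growth rates.

Fix $B_{\max},L,\ell>0$ and $\kappa\in(1,2)$. Fix a nondecreasing function $\underline B\ge0$ with
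$$
\beta:=\lim_{x\to\infty}\underline B(x)\in(\tau_+/\log2,\ \infty].
$$
Let $\mathcal B$ be the class of Borel functions $B:(0,\infty)\to[0,\infty]$ such that:

**(B1)** $B\le B_{\max}$ on $D$, and $\int_0^bB(t)\,dt/t\le L$.

**(B2)** $\int_x^{\kappa x}B(t)\,dt/t\ge\ell$ for all $x\ge a$.

**(B3)** $B\ge\underline B$.

The rates in [DHKR] are uniformly bounded on $D$, have a uniform bound on $\int_0^rB(t)\,dt/t$, and satisfy $B(x)\ge mx^\lambda$ for $x\ge r$. If $r/2<a\le r$, they lie in a class $\mathcal B$ with $\beta=\infty$ and any $\kappa\in(r/a,2)$. The condition $a\le r$ is also used in their proof (Lemma 4 of the arXiv version, applied to $D/2$). For $a>r$ some bound like (B1) is necessary, since a very large rate on $(r,a)$ prevents cells from reaching $D$.

Define the exposure, its mean, and the integrated noise level:
$$
Y_u(x)=\frac{\mathbf 1\{\xi_u\le x<d_u\}}{\tau_ux},\qquad Y=\sum_{u\in U}Y_u,\qquad \bar Y=\bar Y_B=\mathbb E_BY,\qquad \Gamma(B)=\int_D\frac{B}{\bar Y_B}.
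$$

**Convention.** Constants $c,C$ and terms $o(\cdot)$ may depend on the fixed quantities above and on the parameters fixed in a statement. They are uniform over designs and over $B$. The sample size $n$ is always taken large enough.

### 2.2 The estimator

Split $D$ into $K=2^J$ half-open bins $I_k$ of equal length $h$, where $n\le K<2n$. Put $e_k=h^{-1/2}\mathbf 1_{I_k}$ and
$$
N_k=\#\{u\in U:d_u\in I_k\},\qquad T_k=\int_{I_k}Y,\qquad X=\sum_k\frac{N_k}{T_k}\mathbf 1_{I_k}.
$$
Thus $T_k$ is the total time that the observed cells spend in bin $k$. Ratios with a zero denominator are set to zero.

Let $t_k=\mathbb ET_k$. For an operator $G$ on $L^2(D)$, define the weighted traces
$$
\hat{\mathsf t}(G)=\sum_k\frac{hN_k}{T_k^2}\langle Ge_k,e_k\rangle,\qquad
\mathsf t(G)=\sum_k\sigma_k^2\langle Ge_k,e_k\rangle,\qquad \sigma_k^2=\frac{h\,\mathbb EN_k}{t_k^2}.
$$

For integers $1\le q,m\le n$, let $S_{q,m}$ multiply the $j$-th Fourier coefficient on $D$, for $j\in\mathbb Z$, by
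$$
s_j=\begin{cases}1,&|j|<\sqrt m,\\(1-|j/m|^q)_+,&|j|\ge\sqrt m.\end{cases}
$$
Let $\Pi_{q,m}$ be the orthogonal projection onto $\{(I-S_{q,m})p: p\text{ a polynomial},\ \deg p\le q\}$. Set
$$
A_{q,m}=S_{q,m}+\Pi_{q,m}(I-S_{q,m}),\qquad |A_{q,m}|:=2m+q .
$$
The operator $A_{q,m}$ has rank at most $|A_{q,m}|$ and norm at most $2$. It satisfies
$$
\|A_{q,m}f-f\|=\min_{\deg p\le q}\|(I-S_{q,m})(f-p)\|.\tag{1}
$$

Let $\hat A$ minimise, over these $n^2$ operators,
$$
\operatorname{Crit}(A)=\|AX-X\|^2+2\hat{\mathsf t}(A)+\frac{|A|}{n\log n}.
$$
The estimator $\hat B$ is $\hat AX$ truncated to $[0,\log n]$. It depends only on the data and on $D$.

### 2.3 Results

Write $s=k+\alpha$ with $k$ an integer and $0<\alpha\le1$. Let $C^s(R)$ be the set of functions on $D$ for which the sup norm plus the $\alpha$-Hölder constant of the $k$-th derivative is at most $R$. For integer $s$, let $H^s$ be the $L^2$ Sobolev space on $D$. Neither class imposes boundary conditions, and smoothness of $B$ always refers to its restriction to $D$.

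For $B_0\in\mathcal B$ with $\inf_DB_0>0$, put
$$
\mathcal N_n(B_0)=\{B:\ B=B_0\text{ off }D,\ \ \sup_D|B-B_0|\le1/\log n\}.
$$
For large $n$, these functions lie between $B_0/2$ and $2B_0$ on $D$. They therefore belong to one fixed class of the form $\mathcal B$, with the same $\beta$.

**Theorem 1 (optimal rate and threshold).** Let $s,R>0$.

(a) If $\beta=\infty$, then for every design and every $B\in\mathcal B\cap C^s(R)$,
$$\mathbb E_B\|\hat B-B\|^2\le Cn^{-2s/(2s+1)}.$$

(b) For every $\beta>\tau_+/\log2$ there is $\eta>0$ such that, for every design and every $B\in\mathcal B\cap C^s(R)$,
$$\mathbb P_B\big(\|\hat B-B\|^2>Cn^{-2s/(2s+1)}\big)\le Cn^{-\eta}.$$

(c) Let $B_0\in\mathcal B$ with $\inf_DB_0>0$. For every design, every estimator has maximal squared risk at least $cn^{-2s/(2s+1)}$ over $\{B\in\mathcal N_n(B_0):B-B_0\in C^s(R)\}$.

(d) Suppose instead that $0<\beta<\tau_+/\log2$. Then there are a sequence of designs and two rates such that no estimator is consistent at both. The two rates are smooth on $D$ and satisfy (B1)–(B3) with suitable constants and this $\beta$.

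The constants are uniform over deterministic trees and growth rates. By conditioning, (a) and (b) therefore hold for any random $U$ and any random growth rates that are jointly independent of the clocks and the root size. In particular, they then hold for every inheritance kernel, ergodic or not.

Define Pinsker's function
$$
\Psi_s(Q,\Gamma)=\big((2s+1)Q\big)^{1/(2s+1)}\Big(\frac{s\,\Gamma}{\pi(s+1)}\Big)^{2s/(2s+1)}.
$$

**Theorem 2 (exact minimax risk).** Let $\beta=\infty$, let $s\ge1$ be an integer, and let $Q>0$.

(a) Fix $f_0\in H^s$, for example $f_0=0$. For every design and every $B\in\mathcal B\cap H^s$ with $\|(B-f_0)^{(s)}\|^2\le Q$,
$$\mathbb E_B\|\hat B-B\|^2\le\Psi_s(Q,\Gamma(B))+o\big(n^{-2s/(2s+1)}\big).$$

(b) Let $B_0\in\mathcal B\cap H^s$ with $\inf_DB_0>0$, and put
$$\Theta_n=\{B\in\mathcal N_n(B_0)\cap H^s:\|(B-B_0)^{(s)}\|^2\le Q\}.$$
Then $\Gamma(B_0)\asymp1/n$. Uniformly over designs, both
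$$
\inf_{\tilde B}\sup_{B\in\Theta_n}\mathbb E_B\|\tilde B-B\|^2\qquad\text{and}\qquad\sup_{B\in\Theta_n}\mathbb E_B\|\hat B-B\|^2
$$
equal $(1+o(1))\,\Psi_s(Q,\Gamma(B_0))$. The infimum includes estimators that know $s$, $Q$, $B_0$ and the design.

(c) If $\rho_u\equiv\rho$ and $B\in\mathcal B$, the chain $(\xi,\tau)$ along a lineage has a unique invariant law $\nu_B$. Whatever the shape of $U$,
$$
n\Gamma(B)\longrightarrow\int_D\frac{x\,B(x)}{\mathbb E_{\nu_B}\big[\tau^{-1}\mathbf 1\{\xi\le x<d\}\big]}\,dx .
$$

So one lineage and a full tree with the same number of observed divisions have the same asymptotic minimax risk, including the constant. This agrees with the simulations in [DHKR], where the two schemes performed comparably.

The upper bounds follow from an oracle inequality with leading constant one. Put
$$
\mathcal R(A)=\|AB-B\|^2+\mathsf t(A^*A)+\frac{|A|}{n\log n},\qquad \omega^2=h\sum_k\Big(\sup_{I_k}B-\inf_{I_k}B\Big)^2 .
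$$

**Theorem 3 (oracle inequality).** There is $\eta>0$ such that, for every design and every $B\in\mathcal B$, with probability at least $1-Cn^{-\eta}$,
$$
\|\hat B-B\|^2\le\Big(1+\frac C{\log n}\Big)\min_{q,m}\mathcal R(A_{q,m})+C(\log n)^{10}\Big(\frac1n+\omega^2\Big).
$$
If $\beta=\infty$, the right side also bounds $\mathbb E_B\|\hat B-B\|^2$.

### 2.4 Quoted results

Put $\Lambda=(\log n)^2$. An event holds **with overwhelming probability** (w.o.p.) if its complement has probability $O(n^{-p})$ for every $p$, uniformly. Polynomially many such events hold simultaneously w.o.p.

**Freedman's inequality [F].** Suppose a martingale starts at $0$, has increments bounded by $z$, and has predictable quadratic variation at most $z^2$. Then its maximal absolute value exceeds $zt$ with probability at most $2e^{-t^2/(2+2t)}$. In particular, it stays below $z\Lambda$ w.o.p.

**Harris' theorem [HM, Theorems 1.2 and 1.3].** Suppose a Markov kernel satisfies $PV\le\gamma_0V+K_0$, with $V\ge0$ and $\gamma_0<1$. Suppose also that $P(z,\cdot)\ge\alpha_0\nu$ on $\{V\le R_0\}$, for a probability measure $\nu$, some $\alpha_0>0$ and some $R_0>2K_0/(1-\gamma_0)$. Then $P$ has a unique invariant law. It also contracts the distance $\int(1+c_0V)\,d|\mu_1-\mu_2|$ by a factor $c_1<1$, where $c_0>0$ and $c_1$ depend only on $(\gamma_0,K_0,\alpha_0,R_0)$.

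**The van Trees inequality [GL].** Consider a smooth one-parameter model with Fisher information at most $\mathcal I$, and a compactly supported $C^1$ prior density with Fisher information $\mathcal J$. Every estimator has Bayes squared risk at least $1/(\mathcal I+\mathcal J)$.

## 3. The exposure

Along a lineage, $(\xi_u,\tau_u)$ is an inhomogeneous Markov chain. Let $P_u$ be its kernel from $u^-$ to $u$, and let $u^{(j)}$ be the $j$-th ancestor of $u$.

Call $p>0$ *admissible* if $2^{-p}+p\tau_+/\beta<1$. All small $p$ are admissible because $\beta>\tau_+/\log2$. If $\beta=\infty$, every $p$ is admissible.

**Lemma 1.** Let $p$ be admissible and $V(x,v)=x^p$.

(i) $\sup_u\mathbb E\,\xi_u^p\le C_p$.

(ii) There is $j$ such that $\mathbb P(\xi_u\le a)\ge c$ whenever $|u|\ge j$.

(iii) There is $\gamma<1$ such that every product $P$ of $k$ consecutive kernels satisfies
$$\|\mu_1P-\mu_2P\|_{TV}\le C\gamma^k(1+\mu_1V+\mu_2V).$$

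*Proof.* Choose $\beta'<\beta$ with $2^{-p}+p\tau_+/\beta'<1$, and $r$ with $\underline B(r)\ge\beta'$. Then $d_u\le(\xi_u\vee r)e^{\tau_+E_u/\beta'}$. Hence
$$
P_uV\le\gamma_0(V+r^p),\qquad \gamma_0=\frac{2^{-p}}{1-p\tau_+/\beta'}<1 .
$$
Every nonempty product of kernels thus satisfies $PV\le\gamma_0V+K_0$, with $K_0=r^p/(1-\gamma_0)$. This gives (i).

Fix $R_0>\max\{2K_0/(1-\gamma_0),\,2C_p\}$, and $j\ge1$ with $(\kappa/2)^jR_0^{1/p}\le a$. By (B2), if $E_u<\ell/\tau_+$ then the daughters of $u$ have birth size at most $(\kappa/2)(\xi_u\vee a)$. This event has probability $p_0=1-e^{-\ell/\tau_+}$. Starting in $\{V\le R_0\}$, after $j$ such events in succession the size is at most $a$. With Markov's inequality, this gives (ii) with $c=p_0^j/2$.

By (B1) and the memoryless property of the clock,
$$P_u((x,v),\cdot)\ge e^{-L/\tau_-}P_u((a,v),\cdot)\qquad\text{for }x\le a.$$
The clocks are independent of the growth rates. So on $\{V\le R_0\}$, a product of $j+1$ consecutive kernels ending at $u$ dominates
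$$
p_0^j\,\varepsilon_0\,e^{-L/\tau_-}\int\bar\rho_{u^-}(dv)\,P_u((a,v),\cdot).
$$
By Harris' theorem, all such products contract the same weighted distance by the same factor. Split a product of $k$ kernels into blocks of length $j+1$. The leftover kernels do not increase total variation distance, and (iii) follows. ∎

From now on, fix one admissible $p$ and the corresponding $\gamma$. Write $\operatorname{var}(f)$ for the total variation of a function $f$ on $D$.

**Lemma 2.**

(i) On $D$ we have $Y\le Cn$ and $cn\le\bar Y\le Cn$. Also $\operatorname{var}(Y)+\operatorname{var}(\bar Y)\le Cn$. In particular $t_k\asymp1$.

(ii) There is $\eta>0$ such that the event
$$
\Omega_0=\Big\{|T_k-t_k|+\Big|\int_{I_k}B(Y-\bar Y)\Big|\le Cn^{-\eta}\ \text{ for all }k\Big\}
$$
has probability at least $1-Cn^{-\eta}$. If $\beta=\infty$, it has probability at least $1-C/n$.

(iii) $\bar Y_B/\bar Y_{B_0}\to1$, uniformly on $D$ and over $B\in\mathcal N_n(B_0)$.

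*Proof.* (i) Each $Y_u$ has sup norm and variation on $D$ at most $2/(a\tau_-)$. A cell born below $a$ reaches $b$ with probability at least $e^{-L/\tau_-}$. So Lemma 1(ii) gives $\mathbb EY_u\ge c$ on $D$ for all but fewer than $2^j$ cells.

(ii) Enumerate $U$ with mothers before daughters. Let $\mathcal F_i$ be generated by the first $i$ observations. The conditional law of an observation given the earlier ones depends only on its mother's observation.

Let $F_u=F(O_u)$ with $|F|\le1$, and let $g=\lfloor\frac14\log_2n\rfloor$. For $|u|\ge g$,
$$
F_u-\mathbb E[F_u\mid O_{u^{(g)}}]=\sum_{j=0}^{g-1}\Big(\mathbb E[F_u\mid O_{u^{(j)}}]-\mathbb E[F_u\mid O_{u^{(j+1)}}]\Big).
$$
Sum over these $u\in U$, and group the terms according to $w=u^{(j)}$. Each group has fewer than $2^g$ terms, and is a martingale difference at the step that reveals $w$. By Freedman's inequality, the total has absolute value at most $C2^g\sqrt n\,\Lambda$ w.o.p.

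The size $\xi_{u^{(g-1)}}$ is a function of $O_{u^{(g)}}$. Lemma 1 therefore gives
$$
\big|\mathbb E[F_u\mid O_{u^{(g)}}]-\mathbb EF_u\big|\le C\gamma^g\big(1+\xi_{u^{(g-1)}}^p\big).
$$
Fewer than $2^g$ cells have $|u|<g$. Hence, w.o.p.,
$$
\Big|\sum_{u\in U}(F_u-\mathbb EF_u)\Big|\le Cn^{3/4}\Lambda+C\gamma^g\,\Xi,\qquad \Xi=\sum_{u\in U,\,|u|\ge g}\big(1+\xi_{u^{(g-1)}}^p\big).
$$
The variable $\Xi$ does not depend on $F$.

Choose $\eta\in(0,1/8)$ with $\gamma^g\le Cn^{-2\eta}$. Since $\mathbb E\Xi\le Cn$, we have $\mathbb P(\Xi>n^{1+\eta})\le Cn^{-\eta}$. If $\beta=\infty$, Lemma 1(i) and Minkowski's inequality give $\mathbb E(\Xi/n)^{1/\eta}\le C$, so this probability is at most $C/n$. To conclude, apply the bound to the $2K$ uniformly bounded functions $h^{-1}\int_{I_k}Y_u$ and $h^{-1}\int_{I_k}BY_u$.

(iii) Consider two cells with the same birth state, one with rate $B$ and one with rate $B_0$. Realise each division size as the minimum of a common variable with rate $B\wedge B_0$ and an independent variable with the excess rate. The two sizes then differ with probability at most $C/\log n$.

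Fix $g$. Replacing $B$ by $B_0$ for $u$ and its last $g$ ancestors changes $\mathbb EY_u(x)$ by at most $C(g+1)/\log n$. By Lemma 1, replacing it for the earlier ancestors as well costs at most $C\gamma^g$ more. Thus
$$\sup_D|\bar Y_B-\bar Y_{B_0}|\le Cn\big((g+1)/\log n+\gamma^g\big).$$
Take $g=\lceil\log\log n\rceil$ and use (i). ∎

**Proof of Theorem 2(c).** Harris' theorem gives a unique invariant law $\nu_B$ for $P^{j+1}$. Since $\nu_BP$ is also invariant for $P^{j+1}$, it equals $\nu_B$. The drift inequality gives $\nu_BV\le C$. By Lemma 1(iii),
$$|\mathbb EY_u(x)-\mathbb E_{\nu_B}Y_\emptyset(x)|\le C\gamma^{|u|}.$$
For every $g$ we have $n^{-1}\sum_{u\in U}\gamma^{|u|}\le2^g/n+\gamma^g$. So $\bar Y/n\to\mathbb E_{\nu_B}Y_\emptyset$ uniformly on $D$. Since $\bar Y/n\ge c$, the claim follows. ∎

## 4. The noise

Index the cells by $i=1,\dots,n$ as above. For bounded $f$ vanishing off $[a,b)$, set
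$$
M_i(f)=f(d_i)-\int_DfBY_i,\qquad M(f)=\sum_iM_i(f).
$$
Let $\mathbb E_i$ denote expectation given $\mathcal F_{i-1}$, $\xi_i$ and $\tau_i$. Then
$$
\mathbb E_iM_i(f)=0,\qquad \mathbb E_iM_i(f)^2=\int_Df^2B\,\mathbb E_iY_i\le C\|f\|^2.\tag{2}
$$
The first identity holds because $d_i$ has conditional density $B\,\mathbb E_iY_i$ on $D$. For the second, put $\Phi(x)=\int_{\xi_i}^xf(t)B(t)(\tau_it)^{-1}dt$. Then $M_i(f)=f(d_i)-\Phi(d_i)$ and $\Phi(d_i)^2=2\int_Df\Phi BY_i$. The first identity gives $\mathbb E_i\Phi(d_i)^2=2\mathbb E_i[f(d_i)\Phi(d_i)]$. Hence $\mathbb E_iM_i(f)^2=\mathbb E_if(d_i)^2$, as claimed.

In particular, $\mathbb EN_k=\int_{I_k}B\bar Y$ and $\sigma_k^2\le C/n$.

Let $\Pi$ be the orthogonal projection onto step functions, meaning functions constant on each bin. A step function satisfies $\|f\|_\infty\le C\sqrt n\|f\|$. Suppose $f_i$ are $\mathcal F_{i-1}$-measurable step functions with $\|f_i\|\le z$, where $z$ is deterministic. Then (2) and Freedman's inequality give
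$$
\max_{j\le n}\Big|\sum_{i\le j}M_i(f_i)\Big|\le C\Lambda\sqrt n\,z\qquad\text{w.o.p.}\tag{3}
$$
Taking $f_i=\mathbf 1_{I_k}$ shows that $\max_kN_k\le C\Lambda$ w.o.p.

On $\Omega_0$ every $T_k$ is positive, and
$$
X=B+\Delta+W,\qquad W=\sum_k\frac{M(\mathbf 1_{I_k})}{T_k}\mathbf 1_{I_k},\qquad\|\Delta\|\le\omega .\tag{4}
$$
The bound on $\Delta$ holds because $B+\Delta$ equals, on each bin, the $Y$-weighted average of $B$.

We compare $W$ with a martingale. Define
$$
Z_i=\sum_k\frac{M_i(\mathbf 1_{I_k})}{t_k}\mathbf 1_{I_k},\qquad Z^{(j)}=\sum_{i\le j}Z_i,\qquad Z=Z^{(n)}.
$$
We have $\langle f,Z_i\rangle=M_i(\Pi f/\Pi\bar Y)$. So for $\mathcal F_{i-1}$-measurable $f_i\in L^2(D)$ with $\|f_i\|\le z$, (3) gives
$$
\max_{j\le n}\Big|\sum_{i\le j}\langle f_i,Z_i\rangle\Big|\le C\Lambda n^{-1/2}z\qquad\text{w.o.p.}\tag{5}
$$

Below, "w.o.p. on $\Omega_0$" means on the intersection of $\Omega_0$ with an event of overwhelming probability.

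**Lemma 3 (a deterministic bound).** Let $g$ be a step function. Write its Haar expansion as
$$g=\bar g+\sum_{l=0}^{J-1}\sum_{I\in\mathcal D_l}g_IH_I,$$
where $\mathcal D_l$ is the partition of $D$ into $2^l$ equal intervals, and $H_I$ equals $\pm1$ on the two halves of $I$ and $0$ elsewhere. Then for every $l$,
$$\sum_{I\in\mathcal D_l}g_I^2\le\|g\|_\infty\operatorname{var}(g).$$

*Proof.* The coefficient $g_I=|I|^{-1}\int gH_I$ is bounded in absolute value both by $\|g\|_\infty$ and by the oscillation of $g$ on $I$. The oscillations over $\mathcal D_l$ sum to at most $\operatorname{var}(g)$. ∎

**Lemma 4 (removing the random denominator).** For every deterministic $f\in L^2(D)$, w.o.p. on $\Omega_0$,
$$
|\langle f,W-Z\rangle|\le Cn^{-1/2-\eta/3}\|f\|,\qquad |\langle f,W\rangle|\le C\Lambda n^{-1/2}\|f\|.
$$

*Proof.* We have $\langle f,W-Z\rangle=M(g\,\Pi f)$, where $g=1/\Pi Y-1/\Pi\bar Y$ is a random step function. Averaging over bins does not increase variation. So on $\Omega_0$, Lemma 2 gives
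$$
\|g\|_\infty\le Cn^{-1-\eta},\qquad\operatorname{var}(g)\le C/n .
$$
The functions $\Pi f$ and $H_I\Pi f$ are deterministic. By (3), w.o.p. and for all $I$ simultaneously,
$$
|M(\Pi f)|\le C\Lambda\sqrt n\|f\|,\qquad |M(H_I\Pi f)|\le C\Lambda\sqrt n\,\|\mathbf 1_I\Pi f\|.
$$
Expand $g$ and use the linearity of $M$. Cauchy–Schwarz on each level, together with Lemma 3, gives
$$
|M(g\,\Pi f)|\le C\Lambda\sqrt n\,\|f\|\Big(\|g\|_\infty+J\sqrt{\|g\|_\infty\operatorname{var}(g)}\Big)\le CJ\Lambda\,n^{-1/2-\eta/2}\|f\|.
$$
This step is pathwise, so the dependence between $g$ and $M$ plays no role. The first bound follows because $J\le C\log n$. The second follows from the first and (5). ∎

**Lemma 5 (quadratic forms).** Let $G$ be a deterministic operator with norm at most $4$ and rank at most $m$, where $1\le m\le3n$. Then, w.o.p. on $\Omega_0$,
$$
|\langle GW,W\rangle-\mathsf t(G)|+|\hat{\mathsf t}(G)-\mathsf t(G)|\le\frac Cn\big(\Lambda^2\sqrt m+m\,n^{-\eta/4}\big).
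$$

*Proof.* All the quantities depend only on the symmetric part of $G$. So we may assume $G=\sum_{j\le2m}\gamma_j\langle\cdot,\phi_j\rangle\phi_j$, with $(\phi_j)$ orthonormal and $|\gamma_j|\le4$. Put $G_{kk}=\langle Ge_k,e_k\rangle$. Bessel's inequality gives
$$
\sum_k|G_{kk}|\le Cm,\qquad \sum_kG_{kk}^2\le\sum_k\|Ge_k\|^2\le Cm.\tag{6}
$$
All the following bounds hold w.o.p. on $\Omega_0$.

*Step 1: replace $W$ by $Z$.* Apply Lemma 4 and (5) to each $\phi_j$. This gives
$$|\langle GW,W\rangle-\langle GZ,Z\rangle|\le Cm\Lambda n^{-1-\eta/3}.$$

*Step 2: off-diagonal terms.* Write
$$
\langle GZ,Z\rangle=\sum_i\langle GZ_i,Z_i\rangle+2\sum_i\langle GZ^{(i-1)},Z_i\rangle .
$$
By (5) applied to each $\phi_j$, we have $\max_i\|GZ^{(i)}\|\le z:=C\Lambda\sqrt{m/n}$. Apply (5) again with $f_i=GZ^{(i-1)}\mathbf 1\{\|GZ^{(i-1)}\|\le z\}$. The second sum is then $O(\Lambda^2\sqrt m/n)$.

*Step 3: diagonal terms.* Write $Z_i=Z_i'-Z_i''$, where
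$$
Z_i'=\sum_k\mathbf 1\{d_i\in I_k\}\frac{\sqrt h}{t_k}e_k,\qquad Z_i''=\frac{\Pi(BY_i)}{\Pi\bar Y}.
$$
Then $\|Z_i''\|\le C/n$. By (6) and $\max_kN_k\le C\Lambda$,
$$
\sum_i\|GZ_i'\|^2=\sum_k\frac{hN_k}{t_k^2}\|Ge_k\|^2\le\frac{C\Lambda m}n .
$$
By Cauchy–Schwarz, the terms containing $Z_i''$ sum to $O(\sqrt{\Lambda m}/n)$. Hence
$$
\sum_i\langle GZ_i,Z_i\rangle=\tilde{\mathsf t}+O\big(\sqrt{\Lambda m}/n\big),\qquad\tilde{\mathsf t}:=\sum_k\frac{hN_k}{t_k^2}G_{kk}.
$$

*Step 4: the traces.* By (6) and the definition of $\Omega_0$, we have $|\hat{\mathsf t}(G)-\tilde{\mathsf t}|\le C\Lambda mn^{-1-\eta}$. With $f=\sum_kht_k^{-2}G_{kk}\mathbf 1_{I_k}$,
$$
\tilde{\mathsf t}-\mathsf t(G)=M(f)+\sum_k\frac{hG_{kk}}{t_k^2}\int_{I_k}B(Y-\bar Y).
$$
Since $\|f\|^2\le Cmn^{-3}$, (3) bounds the first term by $C\Lambda\sqrt m/n$. The second term is $O(mn^{-1-\eta})$. Adding the errors of the four steps proves the lemma. ∎

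## 5. Proof of Theorem 3

Put $\delta=1/\log n$, $r_n=(\log n)^{10}(n^{-1}+\omega^2)$ and $f_A=AB-B$. Call a quantity *negligible* if it is $O(\delta\mathcal R(A)+r_n)$, uniformly over the $n^2$ operators $A$.

We work on $\Omega_0$. For every $A$, we apply Lemma 4 to $f_A$ and $A^*f_A$, and Lemma 5 to $A$, $A^*A$ and $AA^*$. All these bounds hold together with probability at least $1-Cn^{-\eta}$, or $1-C/n$ if $\beta=\infty$. Three kinds of terms are then negligible.

First, the errors in Lemma 5 are negligible. Indeed,
$$\Lambda^2\sqrt{|A|}+|A|n^{-\eta/4}\le C\delta^2|A|+\Lambda^4\delta^{-2},$$
while $\delta|A|/n\le\mathcal R(A)$ and $\Lambda^4\delta^{-2}=(\log n)^{10}$.

Second, $\langle f_A,W\rangle$ and $\langle A^*f_A,W\rangle$ are negligible. They are bounded by
$$C\Lambda n^{-1/2}\|f_A\|\le\delta\|f_A\|^2+C\Lambda^2/(\delta n).$$

Third, since $\mathsf t(AA^*)\le C|A|/n$, Lemma 5 gives
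$$\|f_A\|^2+\|AW\|^2+\|A^*W\|^2\le C(\mathcal R(A)/\delta+r_n).$$
By the inequality $\omega x\le\delta^2x^2+\delta^{-2}\omega^2$, the quantity $\omega(\omega+\|f_A\|+\|AW\|+\|A^*W\|)$ is negligible.

Now (4) gives the identities
$$
\begin{aligned}
\|AX-B\|^2&=\|f_A\|^2+\|AW\|^2+2\langle A^*f_A,W\rangle+\langle A\Delta,\,2f_A+2AW+A\Delta\rangle,\\
\langle AX-B,X-B\rangle&=\langle AW,W\rangle+\langle f_A,W\rangle+\langle\Delta,\,f_A+A\Delta+AW+A^*W\rangle .
\end{aligned}
$$
So, up to negligible terms, $\|AX-B\|^2+\delta|A|/n$ equals $\mathcal R(A)$, and $\langle AX-B,X-B\rangle$ equals $\hat{\mathsf t}(A)$. Expanding $\|AX-X\|^2$ around $B$, we obtain
$$
\operatorname{Crit}(A)=\|X-B\|^2+\mathcal R(A)+O(\delta\mathcal R(A)+r_n).
$$
The first term does not depend on $A$. Therefore
$$
\mathcal R(\hat A)\le(1+C\delta)\min_A\mathcal R(A)+Cr_n,\qquad \|\hat AX-B\|^2\le(1+C\delta)\mathcal R(\hat A)+Cr_n .
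$$
Truncation can only reduce the loss once $\log n\ge B_{\max}$. This proves the bound in probability.

The loss of $\hat B$ never exceeds $C\log^2n$. If $\beta=\infty$, the exceptional event thus contributes at most $C(\log n)^2/n$ to the risk. ∎

## 6. Upper bounds

**Variance.** We have $\int_D|\bar Y-\Pi\bar Y|\le h\operatorname{var}(\bar Y)\le C$. Hence
$$
h\sum_k\sigma_k^2=\int_D\frac{B\bar Y}{(\Pi\bar Y)^2}=\Gamma(B)+O(n^{-2}).
$$
In the orthonormal Fourier basis, each coefficient of $e_k$ has squared modulus at most $h/|D|$. The operator $A_{q,m}-S_{q,m}$ has norm at most $1$ and rank at most $q+1$. Since $\mathsf t(A^*A)=\sum_k\sigma_k^2\|Ae_k\|^2$, Minkowski's inequality gives
$$
\mathsf t(A_{q,m}^*A_{q,m})^{1/2}\le\Big(\frac{\Gamma(B)+Cn^{-2}}{|D|}\sum_js_j^2\Big)^{1/2}+C\sqrt{q/n}.\tag{7}
$$

**Periodisation.** Let $f$ have $k$ continuous derivatives on $D$. There is a polynomial $p$ of degree at most $k+1$ such that $f^\circ=f-p$ has equal derivatives of orders $0,\dots,k$ at $a$ and $b$. Indeed, the conditions on the coefficients of $x,\dots,x^{k+1}$ form a triangular system with nonzero diagonal. The map $f\mapsto f^\circ$ is linear.

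**Proof of Theorem 1(a) and (b).** Let $s=k+\alpha$ and take $q=k+2>s$. The periodic extension of $B^\circ$ has an $\alpha$-Hölder $k$-th derivative, with constant at most $C$. By Jackson's theorem, its Fourier coefficients $c_j$ satisfy $\sum_{|j|\ge N}|c_j|^2\le CN^{-2s}$.

By (1) and summation over dyadic blocks,
$$
\|A_{q,m}B-B\|^2\le\sum_j\min(1,|j/m|^{2q})|c_j|^2\le Cm^{-2s}.
$$
With (7) and $\Gamma(B)\le C/n$, this gives $\mathcal R(A_{q,m})\le C(m^{-2s}+m/n)$. Take $m=\lceil n^{1/(2s+1)}\rceil$. Since $\omega\le Cn^{-\min(s,1)}$, the remainder in Theorem 3 is $o(n^{-2s/(2s+1)})$. Both claims follow. ∎

For Theorem 2, put
$$
\lambda_s(Q,\Gamma)=\Big(\frac{\pi(s+1)(2s+1)Q}{s\Gamma}\Big)^{1/(2s+1)}.
$$
Direct substitution shows that, at $\lambda=\lambda_s(Q,\Gamma)$,
$$
Q\lambda^{-2s}+\frac{2s^2\,\Gamma\lambda}{\pi(s+1)(2s+1)}=\frac{s\,\Gamma\lambda}{\pi(s+1)}=\Psi_s(Q,\Gamma).\tag{8}
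$$

**Proof of Theorem 2(a).** Put $\Gamma'=\Gamma(B)+1/(n\sqrt{\log n})$. Take $q=s$, and choose $m$ so that
$$\lambda:=2\pi m/|D|=(1+o(1))\lambda_s(Q,\Gamma').$$
Then $m\to\infty$ uniformly, and $m\le n$.

For $f\in H^s$, periodise with $k=s-1$. The functions $(f^\circ)^{(s)}$ and $f^{(s)}$ differ by a constant. Writing $c_j(\cdot)$ for Fourier coefficients, we get
$$
\|(I-S_{s,m})f^\circ\|^2\le\lambda^{-2s}\sum_{|j|\ge\sqrt m}|c_j(f^{(s)})|^2 .
$$
For $f=B-f_0$ the sum is at most $Q$. For the fixed function $f=f_0$ it tends to zero. So (1) gives
$$\|A_{s,m}B-B\|^2\le(Q+o(1))\lambda^{-2s}.$$

A Riemann sum gives $\sum_js_j^2=(1+o(1))\,4s^2m/((s+1)(2s+1))$. Both $1/n$ and $m/(n\log n)$ are $o(m\Gamma')$. By (7) and (8),
$$
\mathcal R(A_{s,m})\le(1+o(1))\Psi_s(Q,\Gamma')\le\Psi_s(Q,\Gamma(B))+o\big(n^{-2s/(2s+1)}\big).
$$
The last step uses $\Gamma(B)\le C/n$ and the subadditivity of $\Psi_s(Q,\cdot)$.

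Finally, $\omega\le h\|B'\|\le Ch(\|B\|+\|B^{(s)}\|)\le C/n$. Theorem 3 gives the claim. ∎

**Upper bound in Theorem 2(b).** By Lemma 2, $\Gamma(B_0)\asymp1/n$, and $\Gamma(B)=(1+o(1))\Gamma(B_0)$ on $\Theta_n$. Apply part (a) with $f_0=B_0$. ∎

## 7. Lower bounds

Fix $B_0\in\mathcal B$ with $\inf_DB_0>0$, and put $\varsigma=B_0/\bar Y_{B_0}$. By Lemma 2, $\varsigma\asymp1/n$ on $D$.

Fix $\varepsilon\in(0,1/4)$. Constants may now depend on $\varepsilon$. Let $\vartheta_j$ be independent variables with a common compactly supported $C^1$ density, with mean $0$, variance $1$ and Fisher information at most $1+\varepsilon$. Such a density is obtained by multiplying the Gaussian density by the square of a wide, smooth, even cutoff, and then normalising and rescaling.

**Lemma 6.** Let $(\phi_j)$ be a finite orthonormal family in $L^2(D)$. Let $\psi_j$ be bounded functions supported in $D$, and let $\alpha_j>0$. Put $\theta_j=\alpha_j\vartheta_j$ and $B_\theta=B_0+\sum_j\theta_j\psi_j$. Suppose that $B_\theta\in\mathcal N_n(B_0)$ on the support of this prior. Then, for large $n$, every estimator has Bayes risk
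$$
\mathbb E\|\tilde B-B_\theta\|^2\ge\frac1{1+\varepsilon}\sum_j\frac{\langle\psi_j,\phi_j\rangle^2}{\int_D\psi_j^2/\varsigma+\alpha_j^{-2}}.
$$

*Proof.* The likelihood ratio of $B_\theta$ to $B_0$ is
$$
\prod_{i:\,d_i\in D}\frac{B_\theta(d_i)}{B_0(d_i)}\ \exp\Big(-\int_D(B_\theta-B_0)Y\Big).
$$
For fixed $n$ it is smooth in $\theta$, with bounded derivatives. The score for $\theta_j$ is $M(\psi_j/B_\theta)$, where $M$ is formed with the rate $B_\theta$. By (2) and Lemma 2(iii), the Fisher information for $\theta_j$ is
$$
\int_D\psi_j^2\,\frac{\bar Y_{B_\theta}}{B_\theta}\le(1+\varepsilon)\int_D\frac{\psi_j^2}{\varsigma}.
$$
Given the other coordinates, $\langle B_\theta,\phi_j\rangle$ is affine in $\theta_j$ with slope $\langle\psi_j,\phi_j\rangle$. Apply the van Trees inequality conditionally to $\langle\tilde B,\phi_j\rangle$. Then sum over $j$ using Bessel's inequality. ∎

**Proof of Theorem 1(c).** Split $D$ into $m=\lceil n^{1/(2s+1)}\rceil$ equal intervals. Let $\phi_j=\psi_j$ be a rescaled copy of a fixed smooth bump, supported inside the $j$-th interval, with $\|\phi_j\|=1$. Take $\alpha_j=c_*n^{-1/2}$.

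The Hölder norm of $B_\theta-B_0$ is at most $Cc_*n^{-1/2}m^{s+1/2}$, which is at most $R$ for small $c_*$. Its sup norm is $O(n^{-s/(2s+1)})$. Lemma 6 gives a Bayes risk of at least $cm/n$. ∎

**Lower bound in Theorem 2(b).**

*The prior.* Since $B_0\in H^1$, Lemma 2 gives $\operatorname{var}(\varsigma)\le C/n$. Split $D$ into equal intervals $D_r=[a_r,a_r+l)$, and put $\varsigma_r=\inf_{D_r}\varsigma$. For a small enough $l$, independent of $n$ and of the design,
$$
\Gamma_*:=l\sum_r\varsigma_r\ge\Gamma(B_0)-l\operatorname{var}(\varsigma)\ge(1-\varepsilon)\Gamma(B_0).
$$
Choose smooth functions $\chi_r$ with values in $[0,1]$, supported in the interior of $D_r$. We require $\chi_r=1$ on $D_r$ outside a set of length $\varepsilon l/2$.

Let $\lambda=\lambda_s((1-\varepsilon)Q,\Gamma_*)\asymp n^{1/(2s+1)}$ and $w_j=\pi j/l$. For each $r$, and each $j$ with $\varepsilon\lambda\le w_j<\lambda$, set
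$$
\phi_{rj}(x)=\sqrt{2/l}\,\cos\big(w_j(x-a_r)\big)\mathbf 1_{D_r}(x),\qquad\psi_{rj}=\chi_r\phi_{rj},\qquad\alpha_{rj}^2=\varsigma_r\big((\lambda/w_j)^s-1\big).
$$
There are $O(\lambda)$ indices, and $\alpha_{rj}^2\le C/n$. Hence
$$\sup_D|B_\theta-B_0|\le C\lambda n^{-1/2}\le Cn^{-1/6},$$
and Lemma 6 applies.

*The Bayes risk.* We have $\langle\psi_{rj},\phi_{rj}\rangle\ge1-\varepsilon$ and $\int\psi_{rj}^2/\varsigma\le1/\varsigma_r$. So the Bayes risk is at least
$$
\frac{(1-\varepsilon)^2}{1+\varepsilon}\sum_{r,j}\varsigma_r\Big(1-\Big(\frac{w_j}\lambda\Big)^s\Big)\ \ge\ \frac{(1-\varepsilon)^2}{1+\varepsilon}\,\frac{\Gamma_*\lambda}\pi\Big(\frac s{s+1}-\varepsilon-o(1)\Big).\tag{9}
$$

*The prior concentrates on $\Theta_n$.* Let $\mathcal Q=\sum_{r,j}w_j^{2s}\theta_{rj}^2$. On each $D_r$, the derivatives of any fixed order of the cosines are orthogonal. Leibniz's rule and $w_j\ge\varepsilon\lambda$ therefore give
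$$
\|(B_\theta-B_0)^{(s)}\|^2\le(1+C/\lambda)\,\mathcal Q .
$$
A Riemann sum gives
$$
\mathbb E\mathcal Q=\sum_{r,j}\varsigma_r(\lambda^sw_j^s-w_j^{2s})\le(1+o(1))\frac{s\,\Gamma_*\lambda^{2s+1}}{\pi(s+1)(2s+1)}=(1-\varepsilon+o(1))\,Q .
$$
The variable $\mathcal Q$ is a sum of $O(\lambda)$ independent terms, each bounded by $C\lambda^{2s}/n\le C/\lambda$. By Hoeffding's inequality, the prior probability that $B_\theta\notin\Theta_n$ is at most $e^{-c\lambda}$.

*Conclusion.* Truncating an estimator to $[0,2B_{\max}]$ does not increase its risk on $\Theta_n$, and makes its loss bounded. So the minimax risk on $\Theta_n$ is at least the right side of (9) minus $Ce^{-c\lambda}$. By (8),
$$
\frac{s\,\Gamma_*\lambda}{\pi(s+1)}=\Psi_s\big((1-\varepsilon)Q,\Gamma_*\big)\ge(1-\varepsilon)\,\Psi_s(Q,\Gamma(B_0)).
$$
Let $n\to\infty$ and then $\varepsilon\to0$. Together with Section 6, this proves Theorem 2(b). ∎

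**Proof of Theorem 1(d).** Let $B_0(x)=\beta\min(1,x/a)$. Let $B_1$ be $B_0$ plus a nonzero, nonnegative smooth bump supported inside $D$. Both satisfy (B1)–(B3) with $\underline B=B_0$.

Observe a single lineage, with all growth rates equal to $\tau_+$ and root size $x_0>b$. Use the same clocks under both rates. As long as the birth sizes exceed $b$, their logarithms follow the same random walk in both models, with increments $\tau_+E_u/\beta-\log2$.

This walk has positive drift. For large $x_0$ it therefore stays above $\log b$ forever with probability at least $1/2$. On that event the two samples coincide for every $n$. Hence every estimator satisfies, for every $n$,
$$
\max_{i=0,1}\ \mathbb P_{B_i}\big(\|\tilde B-B_i\|\ge\tfrac12\|B_1-B_0\|\big)\ge\tfrac14 .\qquad∎
$$

The critical case $\beta=\tau_+/\log2$ is not treated here.

## References

[A] O. Aalen, Nonparametric inference for a family of counting processes, *Ann. Statist.* 6 (1978).

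[AD] R. Azaïs and S. Denis, Asymptotic analysis and practical evaluation of jump rate estimators in piecewise-deterministic Markov processes, arXiv:2502.14621.

[BHO] S. V. Bitseki Penda, M. Hoffmann and A. Olivier, Adaptive estimation for bifurcating Markov chains, *Bernoulli* 23 (2017); arXiv:1509.03119.

[BR] S. V. Bitseki Penda and A. Roche, Local bandwidth selection for kernel density estimation in bifurcating Markov chain model, arXiv:1706.07034.

[DHKR] M. Doumic, M. Hoffmann, N. Krell and L. Robert, Statistical estimation of a growth-fragmentation model observed on a genealogical tree, *Bernoulli* 21 (2015), 1760–1799; arXiv:1210.3240.

[E] S. Efromovich, Minimax theory of nonparametric hazard rate estimation: efficiency and adaptation, *Ann. Inst. Statist. Math.* 68 (2016).

[EP] S. Efromovich and M. Pinsker, A learning algorithm for nonparametric filtering, *Autom. Remote Control* 45 (1984).

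[ES] R. Eubank and P. Speckman, Curve fitting by polynomial-trigonometric regression, *Biometrika* 77 (1990).

[F] D. Freedman, On tail probabilities for martingales, *Ann. Probab.* 3 (1975).

[GL] R. Gill and B. Levit, Applications of the van Trees inequality: a Bayesian Cramér–Rao bound, *Bernoulli* 1 (1995).

[GN] G. Golubev and M. Nussbaum, A risk bound in Sobolev class regression, *Ann. Statist.* 18 (1990).

[HM] M. Hairer and J. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, arXiv:0810.2777.

[KS] N. Krell and E. Schmisser, Nonparametric estimation of jump rates for a specific class of piecewise deterministic Markov processes, *Bernoulli* 27 (2021), 2362–2388; arXiv:1901.10166.

[M] C. Mallows, Some comments on $C_p$, *Technometrics* 15 (1973).

[P] M. Pinsker, Optimal filtering of square-integrable signals in Gaussian noise, *Probl. Inf. Transm.* 16 (1980).
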